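\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=false}

\def \Hilb {\operatorname{Hilb}}
\def \Hom {\operatorname{Hom}}
\def \Ext {\operatorname{Ext}}
\def \Pic {\operatorname{Pic}}
\def \Q {\mathbb Q}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \A {\mathbb A}
\def \g {\mathfrak g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title{Freeness alone is sufficient for quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Peyre proposed that the thin set in Manin's conjecture could be replaced by the set of points of small freeness. Sawin showed that this fails for $\operatorname{Hilb}^2(\mathbb P^n)$. We prove that the proposal is correct, with Peyre's constant and equidistribution, for Fano moduli spaces of quiver representations with no unstable divisor. These include varieties of Picard rank one whose accumulating points are Zariski dense. For a wider class of quotients of vector spaces, containing Sawin's example, we show that freeness removes every accumulating subvariety. We also show that the proposal fails in Picard rank one once terminal singularities are allowed. \end{abstract}

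\maketitle

\section{Introduction}

Let $X$ be a smooth Fano variety over $\Q$, of dimension $n$ and Picard rank $r$. The Manin-Peyre conjecture \cite{FMT}\cite{peyre-duke} describes the rational points of bounded height on $X$ outside a thin set. One would like to recognize the points that must be removed by an intrinsic property, without first finding all the accumulating subvarieties and covers of $X$. Peyre \cite{peyre-freedom} suggested such a property, which we now recall.

Fix an integral model of the tangent bundle and a Riemannian metric on $X(\R)$. Then $T_xX$ is a Euclidean lattice for each $x\in X(\Q)$. The degree $\deg \Lambda$ of a lattice is minus the logarithm of its covolume, and $\log H(x)=\deg T_xX$ defines an anticanonical height. The smallest slope $\mu_{\min}(\Lambda)$ is the minimum of $\deg \Lambda'/\operatorname{rank}\Lambda'$ over the nonzero torsion-free quotients $\Lambda'$ of $\Lambda$, with their quotient metrics. The freeness of a point with $H(x)>1$ is
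\[ l(x)=\frac{n\max(\mu_{\min}(T_xX),0)}{\log H(x)}.\]
Fix a positive function $\epsilon(t)$ tending to $0$, with $\epsilon(t)\geq(\log t)^{-1/2}$ for large $t$. This allows the slowly decreasing functions that Peyre uses. We call $x$ \emph{free} if $l(x)>\epsilon(H(x))$.

\begin{conjecture}[Peyre {\cite[6.13 and 6.18]{peyre-freedom}}]\label{peyre} In the sense of weak convergence of measures on the adelic space $X(\A)$,
\[ \lim_{B\to\infty}\frac{1}{B(\log B)^{r-1}}\sum_{\substack{x\in X(\Q) \textrm{ free}\\ H(x)\leq B}}\delta_x=\alpha(X)\beta(X)\tau^{Br}.\]
\end{conjecture}

Here $\alpha(X)=r\operatorname{vol}\{y\in C^\vee\mid -K_X\cdot y\leq 1\}$, where $C^\vee$ is the dual of the effective cone. Our smooth varieties will be stably rational with trivial Galois action on the Picard group. So $\beta(X)=1$, and $\tau^{Br}$ is the whole Tamagawa measure $\tau=\omega_\infty\prod_p(1-1/p)^r\omega_p$.

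Peyre checked his formula for products of projective spaces, and Browning and Sawin \cite{BS} studied it for hypersurfaces of low degree. These varieties have no accumulating subsets. Sawin \cite{Sawin} then showed that Conjecture \ref{peyre} is false for $\Hilb^2(\mathbb P^n)$, where many free points lift to a double cover. He suggested that freeness might still dispose of the accumulating subvarieties, and that Peyre's ``all the heights'' \cite{peyre-allheights} might dispose of the covers.

Our main result gives a large class of varieties where freeness disposes of both. Let $Q$ be a quiver without oriented cycles, with vertex set $Q_0$. Let $\mathbf d=(d_i)$ be a vector of positive integers, and put
\[ V=\bigoplus_{i\to j}\Hom(\Q^{d_i},\Q^{d_j}),\qquad G=\Big(\prod_i GL_{d_i}\Big)/\mathbb G_m.\]
Let $\theta$ be a stability parameter with $\theta(\mathbf d)=0$ and $\theta(\mathbf e)\neq0$ for $0<\mathbf e<\mathbf d$. Let $U\subseteq V$ be the stable locus. Then $X=U/G$ is smooth and projective \cite{King}.

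\begin{theorem}\label{main} If $X$ is Fano and $V-U$ has codimension at least $2$, then Conjecture \ref{peyre} holds for $X$. \end{theorem}

Many such varieties are described in \cite{FRS}, among them Kronecker moduli spaces and spaces of configurations of points in projective space. Manin's conjecture in its usual form is classical for some of them: Grassmannians \cite{FMT}, toric varieties \cite{BT}, and the split quintic del Pezzo surface \cite{Breteche}\cite{BDW}. In those cases it is enough to remove a closed set, but in general it is not. For example, take two vertices joined by three arrows and $\mathbf d=(2,3)$. Then $X$ is a sixfold of Picard rank one. The extensions of a fixed general representation of dimension $(1,1)$ by one of dimension $(1,2)$ form a plane on which $-K_X$ has degree $3$. Each such plane defined over $\Q$ contributes $\gg B$ points, and their union is Zariski dense.

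Part of the argument applies more widely. We call a smooth Fano variety $X$ a \emph{linear quotient} if there is a Zariski locally trivial $G$-torsor $U\to X$, where
\begin{itemize}
\item $G$ is a split connected reductive group;
\item $U$ is a $G$-stable open subset of a representation $V$, with complement of codimension at least $2$;
\item some central cocharacter of $G$ acts on $V$ with positive weights.
\end{itemize}
The varieties in Theorem \ref{main} are linear quotients, because $\mathbf d$ is indivisible and so $G\times\mathbb G_m\cong\prod GL_{d_i}$. So is $\Hilb^2(\mathbb P^n)$ for $n>2$, with $G=GL_2\times\mathbb G_m$ and $V=(\Q^2)^{n+1}\oplus\operatorname{Sym}^2\Q^2$. For linear quotients we confirm the first half of Sawin's suggestion.

\begin{theorem}\label{closed} Let $X$ be a linear quotient. There is $c>0$ such that every proper closed subset $Z$ of $X$ contains $O_Z(Be^{-c\sqrt{\log B}})$ free points of height at most $B$. \end{theorem}

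In Picard rank one there is only one height, so ``all the heights'' imposes no further condition. Here freeness can fail if mild singularities are allowed. Write $X^\circ$ for the smooth locus of a variety $X$. For rational points in a compact subset of $X^\circ(\A)$, the slopes are defined up to $O(1)$ independently of all choices.

\begin{theorem}\label{binary} Let $d\geq9$ be odd and let $X=\mathbb P(\operatorname{Sym}^d\Q^2)/\!\!/SL_2$. Then $X$ is a terminal Fano variety with class group $\Z$, whose singular locus has codimension at least $(d-3)/2$. For every $\epsilon_0<4/(d+1)$ there is a set of rational points, lying in a compact subset of $X^\circ(\A)$, such that
\begin{enumerate}
\item each of its points is a binary form with a rational root, so the set is thin;
\item each of its points has $l(x)>\epsilon_0$;
\item it has $\gg B$ points of height at most $B$, for large $B$.
\end{enumerate}
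In particular the measures in Conjecture \ref{peyre} do not converge on $X^\circ(\A)$ to a multiple of the Tamagawa measure.
\end{theorem}

\begin{remark} We have not found a smooth counterexample of Picard rank one. Theorem \ref{main} rules out the quiver moduli spaces above, but the question remains open for other smooth Fano varieties of Picard rank one. \end{remark}

The proofs count orbits by the geometry of numbers, following Davenport \cite{Davenport} and Bhargava \cite{Bhargava}, and the difficulty is the cusp. Lemma \ref{dichotomy} shows that freeness controls it: the only directions in the cusp that carry many free points satisfy a strong transversality condition. For quivers these directions correspond to exceptional sequences. The cones attached to the complete exceptional sequences tile $C^\vee$, and each contributes its share of Peyre's constant. Lemma \ref{positive} is a form of the inequality of Belkale and Kumar \cite{BK}, and the proof of the tiling uses ideas of Kempf \cite{Kempf}, Schofield \cite{Schofield} and Ressayre \cite{Ressayre}. The points in Theorem \ref{binary} are analogues of the reducible cubic forms in Davenport's cusp.

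\section{Proofs}

Let $X=U/G$ be a linear quotient. Then $\Pic X$ is the character group $X^*(G)$. The sections of the line bundle attached to $\chi$ are the polynomials $F$ on $V$ with $F(gv)=\chi(g)F(v)$, and $-K_X$ corresponds to $\det V$.

Fix a split maximal torus $T$ and a Borel subgroup containing it, with unipotent radical $N$. Let $\mathfrak a^+\subseteq X_*(T)\otimes\R$ be the closed dominant chamber. We view $e^\lambda\in T(\R)$ as an element of $G(\A)$ that is trivial at the finite places. Fix rational bases of $V$ and of the Lie algebra $\g$ consisting of weight vectors. They span lattices $V(\Z)$ and $\g(\Z)$, and we declare them orthonormal. With $w$ running over the weights of $V$, counted with multiplicity, and $\gamma$ over the roots, put
\[ h(\lambda)=\sum_w w(\lambda),\qquad R(\lambda)=\sum_\gamma\max(-\gamma(\lambda),0)-\sum_w\max(-w(\lambda),0).\]
Let $V_{>t}=V_{>t}(\lambda)$ be the sum of the weight spaces with $w(\lambda)>t$. Define $V_{\geq0}$, $V_0$, $\g_{<0}$ and so on in the same way, and write $v_0$ for the component of $v$ in $V_0$.

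\begin{defi} Let $\Omega\subset U(\A)$ be compact. A \emph{presentation} of $x\in X(\Q)$ is a pair $(v,\lambda)\in U(\Q)\times\mathfrak a^+$ such that $v$ lies over $x$, $v\in V_{\geq0}(\lambda)$, and $e^{-\lambda}v\in\Omega$. Implied constants may depend on $\Omega$. \end{defi}

\begin{lemma}\label{presentation} For suitable $\Omega$, every rational point has a presentation. For any $\Omega$, every presentation has the following properties.
\begin{enumerate}
\item The coordinates of $v$ have bounded denominators, and those of weight $w$ are $O(e^{w(\lambda)})$.
\item The logarithmic height of $x$ attached to $\chi$ is $\chi(\lambda)+O(1)$. In particular $\log H(x)=h(\lambda)+O(1)$.
\item Give $V(\Z)$ the norm $\lVert e^{-\lambda}\,\cdot\,\rVert$. Up to bounded index and bounded distortion, $T_xX$ is the quotient lattice $V(\Z)/(V(\Z)\cap\g v)$.
\item We have $|\lambda|\ll h(\lambda)$.
\end{enumerate}
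\end{lemma}

\begin{proof} Since $X(\A)$ is compact and the torsor is locally trivial, some compact subset of $U(\A)$ surjects onto $X(\A)$. Lift $x$ to $v\in U(\Q)$ and choose $g\in G(\A)$ with $g^{-1}v$ in this subset. By reduction theory, $G(\A)=G(\Q)e^{\mathfrak a^+}\mathcal C$ with $\mathcal C$ compact. After translating $v$ by $G(\Q)$, we therefore have $e^{-\lambda}v$ in a fixed compact set. This implies (1), so each nonzero coordinate of $v$ has $w(\lambda)\geq-O(1)$. Adding to $\lambda$ a fixed multiple of the positive central cocharacter gives $v\in V_{\geq0}$.

Parts (2) and (3) follow from equivariance and the compactness of $\Omega$. For (3), note that $U\to X$ is smooth over $\Z_p$ for almost all $p$, and that its differential at $v$ is $e^{-\lambda}$ followed by its differential at $e^{-\lambda}v$.

For (4), the $\lambda$ such that $V_{\geq0}$ meets $U$ form a finite union of closed cones, so it suffices to show that $h(\lambda)>0$ for nonzero such $\lambda$. Take $v\in V_{\geq0}\cap U$ and a section $F$ of a multiple of $-K_X$ with $F(v)\neq0$. The set $U\cap\{F\neq0\}$ is affine, so it is all of $\{F\neq0\}$ by the codimension hypothesis. As $s\to-\infty$ we have $e^{s\lambda}v\to v_0$, so $h(\lambda)\geq0$. If $h(\lambda)=0$ then $F(v_0)\neq0$. Thus $v_0\in U$ is fixed by $e^\lambda$, and $\lambda=0$. \end{proof}

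\begin{lemma}\label{box} Let $\lambda_1\in\mathfrak a^+$. The number of points having a presentation with $|\lambda-\lambda_1|\leq1$ is $O(e^{h(\lambda_1)-R(\lambda_1)})$. For $t\geq0$, the number that lie in a proper closed subset $Z$ and have such a presentation with $\g v+V_{>t}=V$ is $O_Z(e^{h(\lambda_1)-R(\lambda_1)-t})$. \end{lemma}

\begin{proof} Taking products of root elements, we find $\gg\prod_{\gamma>0}e^{\gamma(\lambda_1)}$ elements $u\in N(\Q)$ that preserve $V(\Z)$ and have $e^{-\lambda_1}ue^{\lambda_1}$ bounded in $N(\R)$. Choose one presentation for each $x$. The vectors $uv$ are distinct as $(u,x)$ varies, because $G$ acts freely. They have bounded denominators and lie in a box with sides $O(e^{w(\lambda_1)})$. There are $O(\prod_w\max(1,e^{w(\lambda_1)}))$ such vectors, and dividing gives the first bound.

For the second, let $V'=V_{>t-C}(\lambda_1)$, with the constant $C$ chosen so that $V'\supseteq V_{>t}(\lambda)$. This space is $N$-stable, so $\g uv+V'=V$. Hence $uv+V'$ dominates $X$, and one of the equations of the preimage of $Z$ does not vanish identically on it. In the directions of $V'$ we may take the sides of the box to be $\gg e^t$. The trivial bound for the zeros of a polynomial then saves a factor $e^t$ on each such coset. \end{proof}

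\begin{lemma}\label{dichotomy} Let $(v,\lambda)$ be a presentation of $x$, with $\mu_{\min}(T_xX)\geq0$, and let $t\geq0$. Then either $\g v+V_{>t}=V$, or
\[ \mu_{\min}(T_xX)\leq R(\lambda)+O(t+1).\]
\end{lemma}

\begin{proof} Twist the norms on $V(\Z)$ and $\g(\Z)$ by $e^{-\lambda}$. Let $\Lambda$ and $\Lambda'$ be their quotients by the parts of weight greater than $t$. These are orthogonal sums of rank one lattices of degrees at most $t$, and
\[ \deg\Lambda-\deg\Lambda'=R(\lambda)+O(t).\]
Since $v\in V_{\geq0}$, we have $\g_{>t}v\subseteq V_{>t}$. So a fixed integer multiple of $\xi\mapsto\xi v$ induces a map $\Lambda'\to\Lambda$. It has bounded operator norm because $e^{-\lambda}v$ is bounded. Its kernel, like any subgroup of $\Lambda'$, has degree at most $t\dim G$. Thus its image, and a fortiori the saturation $I$ of its image, has degree at least $\deg\Lambda'-O(t+1)$. It follows that
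\[ \deg(\Lambda/I)\leq R(\lambda)+O(t+1).\]
If $\g v+V_{>t}\neq V$, then $\Lambda/I$ is nonzero, and by Lemma \ref{presentation}(3) it is a quotient of $T_xX$ up to bounded changes. \end{proof}

\begin{defi} We call $\lambda$ \emph{dense} if $G\cdot V_{\geq0}$ is dense in $V$. By generic smoothness, this holds if and only if $\g v+V_{\geq0}=V$ for some $v\in V_{\geq0}$. We call $\lambda$ \emph{rigid} if $R(\lambda)=0$ and $\g v+V_{>0}=V$ for some $v\in V_{\geq0}$. \end{defi}

\begin{lemma}\label{positive} If $\lambda$ is dense then $R(\lambda)\geq0$. If moreover $R(\lambda)=0$, then $\dim\g_{<0}=\dim V_{<0}$, and the determinant $J(v)$ of
\[ \g/\g_{\geq0}\to V/V_{\geq0},\qquad\xi\mapsto\xi v,\]
is a nonzero polynomial on $V_{\geq0}$ depending only on $v_0$. In that case a vector $v\in V_{\geq 0}$ satisfies $\g v+V_{>0}=V$ if and only if $J(v_0)\neq0$ and $\g_0v_0=V_0$. \end{lemma}

\begin{proof} For general $v\in V_{\geq0}$ the displayed map is surjective. Its matrix entry from $\gamma$ to $w$ vanishes unless $\gamma(\lambda)\leq w(\lambda)$. A nonzero term of a maximal minor therefore matches the negative weights $w$ with distinct roots $\gamma$ such that $\gamma(\lambda)\leq w(\lambda)$. This gives $R(\lambda)\geq0$. If $R(\lambda)=0$, every such matching uses all the roots negative on $\lambda$ and has $\gamma(\lambda)=w(\lambda)$ throughout. So only $v_0$ enters the determinant. The last assertion holds because $\g/\g_{>0}\to V/V_{>0}$ is block triangular. \end{proof}

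\begin{proof}[Proof of Theorem \ref{closed}] By Lemma \ref{presentation}, the $\lambda$ occurring for points of height at most $B$ are covered by $(\log B)^{O(1)}$ unit balls. Lemma \ref{dichotomy} with $t=0$ and Lemma \ref{positive} give $R(\lambda)\geq-O(1)$ for all free points. So by Lemma \ref{box} there are at most $B^{1/2}(\log B)^{O(1)}$ free points of height at most $B^{1/2}$.

The other free points have $\mu_{\min}(T_xX)\gg\sqrt{\log B}$. Put $t_B=c_1\sqrt{\log B}$ with $c_1>0$ small. By Lemma \ref{box}, at most $Be^{-t_B}(\log B)^{O(1)}$ of them have $R(\lambda)\geq t_B$. By Lemma \ref{dichotomy} the rest satisfy
\begin{equation}\label{transverse} \g v+V_{>t_B}=V.\end{equation}
For these $R(\lambda)\geq0$, and the second bound in Lemma \ref{box} completes the proof. \end{proof}

We now turn to quivers, so that $r=|Q_0|-1$. We use the Euler form
\[ \langle\mathbf e,\mathbf f\rangle=\sum_ie_if_i-\sum_{i\to j}e_if_j,\]
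which equals $\dim\Hom(M,M')-\dim\Ext^1(M,M')$ for representations of dimensions $\mathbf e,\mathbf f$.

An element $\lambda\in\mathfrak a^+$ is a non-increasing list of $d_i$ real numbers at each vertex $i$, taken up to a common additive constant. Let $t_1>\dots>t_k$ be the values that occur, and let $\mathbf d^a$ record the multiplicity of $t_a$ at each vertex. We call $\sigma=(\mathbf d^1,\dots,\mathbf d^k)$ the \emph{type} of $\lambda$, and the numbers $t_c-t_{c+1}$ its \emph{gaps}. The space $V_{\geq0}$ consists of the representations for which the first $c$ blocks form a subrepresentation for each $c$. The vector $v_0$ is the associated graded representation. With the evident notation for partial sums,
\begin{equation}\label{gaps} R(\lambda)=\sum_{c<k}(t_c-t_{c+1})\langle\mathbf d^{\leq c},\mathbf d^{>c}\rangle.\end{equation}
Being dense depends only on the type, and is preserved when gaps are set to zero. So for a dense type all the coefficients in \eqref{gaps} are nonnegative, and being rigid also depends only on the type.

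Let $P=LN_\sigma$ be the parabolic subgroup with Lie algebra $\g_0\oplus\g_{>0}$. Let $q:G\times^PV_{\geq0}\to V$ be the natural map, whose fiber over $M$ is the variety of filtrations of $M$ of type $\sigma$. Finally let
\[ \pi(\lambda)=\sum_at_a\mathbf d^a\in\R^{Q_0}/\R\mathbf d=\Hom(\Pic X,\R),\]
and let $C_\sigma$ be the image under $\pi$ of the elements of type $\sigma$.

\begin{lemma}\label{rigid} Let $\sigma$ be rigid. Then $L$ has an open orbit on $V_0$, whose points $M^1\oplus\dots\oplus M^k$ satisfy
\[ \Ext^1(M^a,M^b)=0\ \ (a\leq b),\qquad\Hom(M^a,M^b)=0\ \ (a<b).\]
The vectors $\mathbf d^a$ are linearly independent. The map $q$ is birational, and is an open immersion on the locus $J\neq0$. \end{lemma}

\begin{proof} The map $\xi\mapsto\xi v_0$ is a direct sum over pairs $(a,b)$ of maps with kernel $\Hom(M^a,M^b)$ and cokernel $\Ext^1(M^a,M^b)$, apart from the scalars. So the first assertion restates Lemma \ref{positive}. It shows that the matrix $\langle\mathbf d^a,\mathbf d^b\rangle$ is triangular with positive diagonal, which gives linear independence.

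The map $q$ is dominant, between irreducible varieties of the same dimension. So if $A_\bullet$ and $A'_\bullet$ are filtrations of type $\sigma$ of a general $M$, both have graded pieces isomorphic to the $M^a$. Then $\Hom(A_c,M/A'_c)=0$, and hence $A_c=A'_c$. Thus $q$ is birational. It is \'etale where $J\neq0$, so Zariski's main theorem applies. \end{proof}

In particular $k\leq r+1$. We call a rigid type \emph{complete} if $k=r+1$, or equivalently if $C_\sigma$ is open.

\begin{lemma}\label{tiling} The cones $C_\sigma$ of the rigid types are disjoint and contained in $C^\vee$. They cover the interior of $C^\vee$. \end{lemma}

\begin{proof} Let $M$ be a general representation over $\mathbb C$. A type is dense exactly when $M$ has a filtration of that type. By King's criterion \cite{King}, a multiple of $\chi$ is effective if and only if $\chi(\dim A)\geq0$ for all subrepresentations $A$ of $M$. So $C^\vee$ is generated by the vectors $\dim A$, and it contains $C_\sigma$ for every dense $\sigma$. In the rest of the proof we regard $\lambda$ as an actual list of numbers and $\pi(\lambda)$ as an element of $\R^{Q_0}$.

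For disjointness, let $\lambda,\lambda'$ be rigid with $\pi(\lambda)=\pi(\lambda')$. Fix a vertex $i$ and a step $c$ of the type of $\lambda$, and put $m=d^{\leq c}_i$. Since $q$ is birational, the Pl\"ucker coordinates of $(A_c)_i$ give a polynomial map $F:V\to\bigwedge^m\Q^{d_i}$ whose coordinates have no common factor. It satisfies
\[ F(gv)=\chi(g)^{-1}g_iF(v)\]
for some character $\chi$ of $\prod GL_{d_j}$. The inverse of $q$ is regular at a point $v_0$ of the open orbit, so $F(v_0)\neq0$. As $e^\lambda$ fixes $v_0$, we see that $\chi(\lambda)$ is the sum of the $m$ largest entries of $\lambda$ at $i$. On the other hand $F(v)\neq0$ for some $v\in V_{\geq0}(\lambda')$, and $F(e^{s\lambda'}v)$ stays bounded as $s\to-\infty$. So the sum of the $m$ largest entries of $\lambda'$ at $i$ is at least $\chi(\lambda')=\chi(\lambda)$. The partial sums of $\lambda$ are linear between these values of $m$, and those of $\lambda'$ are concave, so this inequality holds for all $m$. By symmetry $\lambda=\lambda'$.

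For the covering, let $y$ lie in the interior of $C^\vee$. We consider real-indexed filtrations of $M$ by subrepresentations. Any two have a common adapted basis at each vertex, and adding their indices in this basis gives a third. So there is a filtration with $\pi(\lambda)=y$. Choose one with the Euclidean norm of $\lambda$ minimal, which is possible because the dense $\lambda$ form a closed set.

Let $A$ be a step of this filtration. Suppose $A'\neq A$ is a subrepresentation of the same dimension vector, and take a basis adapted to both the filtration and $A'$. For small $s>0$, the indices $\lambda-s1_A+s1_{A'}$ define a filtration with the same image under $\pi$. It has smaller norm, because at each vertex $A$ consists of the coordinates where $\lambda$ is largest. This is a contradiction. So each step is the only subrepresentation of $M$ of its dimension vector. For the dense two-step type $(\mathbf d^{\leq c},\mathbf d^{>c})$, the general fiber of $q$ has dimension $\langle\mathbf d^{\leq c},\mathbf d^{>c}\rangle$. We conclude that $R(\lambda)=0$ and that $q$ is birational for the type of $\lambda$. As before, $q$ is an open immersion where $J\neq0$.

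It remains to show that $L$ has an open orbit on $V_0$. If not, Rosenlicht's theorem gives infinitely many $L$-invariant prime divisors in $V_0$. Choose one, $f=0$, not contained in $J=0$. The closure of $G\cdot\{v\in V_{\geq0}\mid f(v_0)=0\}$ is a prime divisor in $V$. Its equation $F$ is a semi-invariant, whose weight $\chi$ is nontrivial because it is positive on our central cocharacter. The restriction of $F$ to $V_{\geq0}$ vanishes only where $fJ$ does, so it is a nonzero function of $v_0$ alone. Hence $\chi(y)=\chi(\lambda)=0$, which is impossible for $y$ in the interior of $C^\vee$. \end{proof}

Writing $\alpha_\sigma=r\operatorname{vol}\{y\in C_\sigma\mid-K_X\cdot y\leq1\}$, we obtain
\begin{equation}\label{alpha}\sum_{\sigma\textrm{ complete}}\alpha_\sigma=\alpha(X).\end{equation}

\begin{lemma}\label{chart} Let $\sigma$ be complete. There is a rational point $v_\sigma$ of the open orbit in $V_0$ whose stabilizer in $L$ is $S=(\prod_aGL_{m_a})/\mathbb G_m$, with $\gcd(m_a)=1$. Restriction $X^*(G)\to X^*(S)$ is an isomorphism. Put
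\[ W=U\cap(v_\sigma+V_{>0}),\qquad D=SN_\sigma.\]
Then $W$ is a $D$-torsor over an open subset $X_\sigma$ of $X$. The complements of $W$ in $v_\sigma+V_{>0}$ and of $X_\sigma$ in $X$ have codimension at least $2$. \end{lemma}

\begin{proof} By Happel and Ringel \cite[4.1 and 4.2]{HR}, the distinct indecomposable summands of a representation without self-extensions have only scalar endomorphisms, and can be ordered so that there are no maps from earlier to later ones. Listing these summands for $M^1,\dots,M^{r+1}$ in turn gives a sequence with unitriangular Euler matrix. It has at most $r+1$ terms, so $M^a=E_a^{m_a}$. The Euler form is unimodular, so the vectors $\dim E_a$ are a basis of $\Z^{Q_0}$. Each $E_a$ has an open orbit and so can be defined over $\Q$. Taking $v_\sigma=\bigoplus E_a^{m_a}$ gives the assertions about $S$.

By Lemma \ref{rigid}, the map $G\times^D(v_\sigma+V_{>0})\to V$ is an open immersion. This gives the torsor and the first codimension bound. If a divisor of $X$ missed $X_\sigma$, its equation would have no zeros on $W$ and so would be a nonzero constant there. Its weight would be trivial on $S$, hence trivial, which is impossible. \end{proof}

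We use the sieve of Ekedahl \cite{Ekedahl}, in the version for boxes of arbitrary shape \cite[Theorem 3.1 and Lemma 5.1]{Poonen}. It has the following consequence. Let $W$ be an open subset of an affine space with complement of codimension at least $2$, and let $\Psi$ be continuous with compact support on $W(\A)$. If $a$ is a real diagonal matrix whose entries all tend to $+\infty$, then
\begin{equation}\label{sieve}\sum_{z\in W(\Q)}\Psi(a^{-1}z)=(\det a)\Big(\int_{W(\A)}\Psi(z)\,dz+o(1)\Big).\end{equation}
Here $dz$ is the standard adelic Haar measure. The estimate is uniform for $\Psi$ in a relatively compact family with common compact support.

\begin{defi} Let $\sigma$ be complete, $\delta>0$, and $\Omega'\subset W(\A)$ compact. Let $\mathcal S_\sigma(B,\delta,\Omega')$ be the set of $x$ with $H(x)\leq B$ that have a lift $z\in W(\Q)$ with $e^{-\lambda}z\in\Omega'$, for some $\lambda$ of type $\sigma$ whose gaps are all at least $\delta\log B$. \end{defi}

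\begin{lemma}\label{count} Let $\phi\geq0$ be continuous on $X(\A)$. As $B\to\infty$, the upper limit of
\[ \frac{1}{B(\log B)^{r-1}}\sum_{x\in\mathcal S_\sigma(B,\delta,\Omega')}\phi(x)\]
is at most $\alpha_\sigma\int\phi\,d\tau$. The lower limit can be made arbitrarily close to this by a suitable choice of $\delta$ and $\Omega'$. \end{lemma}

\begin{proof} We integrate over the torsor, as Salberger \cite{Salberger} does for torsors under tori. Since $S\times\mathbb G_m\cong\prod GL_{m_a}$, all $D$-torsors are Zariski locally trivial, and $S$ has Tamagawa number $1$ \cite{Weil}. Let $dg$ be the left Tamagawa measure on $D(\A)$, with convergence factors $(1-1/p)^{-r}$.

The standard volume form on $W$, divided by a volume form on the Lie algebra of $D$, trivializes the pullback of $K_X$. Let $\eta:W(\A)\to\R_{>0}$ be the inverse of its adelic norm. Then $\eta(z)$ is the height of the image of $z$ when $z$ is rational. Also $\eta(gz)=|\kappa(g)|\eta(z)$, where $\kappa$ is the character $\det V$.

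Let $\phi_0\geq0$ be continuous with compact support on $X_\sigma(\A)$. Choose $\Phi\geq0$, continuous with compact support on $W(\A)$, such that $\int_{D(\A)}\Phi(g^{-1}z)\,dg$ is the value of $\phi_0$ at the image of $z$. Integrating along the fibers at each place gives
\begin{equation}\label{fubini}\int_{W(\A)}\Phi(z)\eta(z)^{-1}dz=\int\phi_0\,d\tau,\end{equation}
since the convergence factors of $dg$ and $\tau$ cancel.

The space $S(\Q)\backslash S(\A)$ is the product of $S(\Q)\backslash S(\A)^1$, of volume $1$, and the group of central elements $e^\lambda$. By Lemma \ref{chart}, $\pi$ carries the measure $d\lambda$ to the measure defining $\alpha_\sigma$. Fix a compact subset $\mathcal K$ of the first factor. Let $\mathcal F\subset D(\Q)\backslash D(\A)$ be the set of points lying over $\mathcal K$ and over the $\lambda$ with all gaps at least $\delta\log B$. For $\psi\geq0$ continuous with compact support on $[0,\infty)$, put
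\[ I(B)=\int_{\mathcal F}\sum_{z\in W(\Q)}\Phi(g^{-1}z)\,\psi(\eta(z)/B)\,dg.\]
Unfolding gives
\begin{equation}\label{unfold} I(B)=\sum_{x\in X_\sigma(\Q)}c(x)\,\phi_0(x)\,\psi(H(x)/B),\qquad0\leq c(x)\leq1,\end{equation}
where $c(x)$ is the proportion of the integral defining $\phi_0(x)$ that lies over $\mathcal F$.

Because $N_\sigma(\Q)\backslash N_\sigma(\A)$ is compact and conjugation by $e^{-\lambda}$ contracts $N_\sigma(\R)$, each point of $\mathcal F$ has a representative $e^\lambda g_0$ with $g_0$ in a fixed compact subset of $N_\sigma(\A)S(\A)^1$. Such a $g_0$ preserves $dz$ and $\eta$. The inner sum in $I(B)$ vanishes unless $e^{h(\lambda)}\ll B$, and by \eqref{sieve} it is then
\[ \det(e^\lambda\mid V_{>0})\Big(\int\Phi(z)\,\psi(e^{h(\lambda)}\eta(z)/B)\,dz+o(1)\Big).\]
The left Haar measure contributes the factor $\det(e^\lambda\mid\g_{>0})^{-1}$. The product of the two determinant factors is $e^{h(\lambda)-R(\lambda)}=e^{h(\lambda)}$. Integrating over $\lambda$ and using \eqref{fubini}, we find
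\[ \lim_{B\to\infty}\frac{I(B)}{B(\log B)^{r-1}}=\alpha_\sigma(\delta)\operatorname{vol}(\mathcal K)\int_0^\infty\psi(s)\,ds\int\phi_0\,d\tau\]
for small $\delta$, where $\alpha_\sigma(\delta)$ increases to $\alpha_\sigma$ as $\delta\to0$.

Take $\phi_0=\phi\phi_1$, where $0\leq\phi_1\leq1$ is continuous with compact support on $X_\sigma(\A)$. For the lower bound, let $\psi$ approximate $1_{[0,1]}$ from below. Every $x$ contributing to \eqref{unfold} lies in $\mathcal S_\sigma(B,\delta,\Omega')$ for some $\Omega'$ depending only on $\Phi$ and $\mathcal K$. Since $X-X_\sigma$ has codimension at least $2$, the set $X_\sigma(\A)$ has full measure in $X(\A)$. So the limit above can be made arbitrarily close to $\alpha_\sigma\int\phi\,d\tau$.

For the upper bound, take $\phi_1=1$ on the image of $\Omega'$, and let $\psi$ approximate $1_{[0,1]}$ from above. If $e^{-\lambda}z\in\Omega'$ and $\Phi(g^{-1}z)\neq0$, then $e^{-\lambda}g$ lies in a fixed compact set, because the action is proper. So if we define $\mathcal F$ using a large $\mathcal K$ and a smaller $\delta$, then for large $B$ we have $c(x)=1$ at all points of $\mathcal S_\sigma(B,\delta,\Omega')$ where $\phi$ is nonzero. \end{proof}

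\begin{proof}[Proof of Theorem \ref{main}] Let $\phi\geq0$ be continuous on $X(\A)$. If $x\in\mathcal S_\sigma(B,\delta,\Omega')$, then $(z,\lambda)$ is a presentation of $x$ with $\g z+V_{>0}=V$. By Lemma \ref{presentation}(3), $T_xX$ is spanned over $\Q$ by lattice vectors of length $O(B^{-\delta})$. Hence $\mu_{\min}(T_xX)\geq\delta\log B-O(1)$, and $x$ is free once $B$ is large. By Lemma \ref{presentation}(2), its vector of logarithmic heights then lies in $C_\sigma$. So the sets $\mathcal S_\sigma$ are disjoint, by Lemma \ref{tiling}. Lemma \ref{count} and \eqref{alpha} now give the lower bound in Conjecture \ref{peyre}.

For the upper bound, choose a presentation $(v,\lambda)$ of each free point of height at most $B$. By the proof of Theorem \ref{closed} and Lemma \ref{box}, we may discard $o(B)$ points and assume that \eqref{transverse} holds and that $R(\lambda)\leq(\log B)^{1/4}$. In particular $\lambda$ is dense. Let $\lambda_0$ be obtained by setting to zero the gaps of $\lambda$ that have positive coefficients in \eqref{gaps}. Then
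\[ R(\lambda_0)=0,\qquad|\lambda-\lambda_0|\ll R(\lambda),\qquad v\in V_{\geq0}(\lambda_0).\]
For large $B$ we have $V_{>t_B}(\lambda)\subseteq V_{>0}(\lambda_0)$. So $\lambda_0$ is rigid, and by Lemma \ref{positive} the component $v_0$ of $v$ in $V_0(\lambda_0)$ lies in the open orbit.

The rigid elements form finitely many cones of dimension at most $r$, on which $h(\lambda_0)\gg|\lambda_0|$. Summing Lemma \ref{box} over unit balls, the number of our points with $j\leq R(\lambda)<j+1$ is therefore
\[ \ll(j+1)^{O(1)}e^{-j}B(\log B)^{r-1}.\]
So the points with $R(\lambda)\geq K$ contribute an arbitrarily small multiple of $B(\log B)^{r-1}$ when $K$ is large. Fix such a $K$. In the same way, the points with $R(\lambda)<K$ for which $\lambda_0$ is not of complete type, or has a gap less than $\delta\log B$, number $(O_K(\delta)+o(1))B(\log B)^{r-1}$.

Consider a remaining point, with $\lambda_0$ of complete type $\sigma$. Now $e^{-\lambda_0}v$ lies in a compact subset of $U(\A)$ depending only on $K$. So $v_0$ belongs to a finite set of rational points of the open orbit. As $H^1(\Q,S)$ is trivial, $v_0=\ell v_\sigma$ for some $\ell$ in a finite subset of $L(\Q)$. Then $z=\ell^{-1}v$ is a lift of $x$ to $W(\Q)$. Since $\ell$ commutes with $e^{\lambda_0}$ and $W$ is closed in $U$, the point $e^{-\lambda_0}z$ lies in a compact subset $\Omega'$ of $W(\A)$ depending only on $K$. Thus $x\in\mathcal S_\sigma(B,\delta,\Omega')$. We apply Lemma \ref{count} and \eqref{alpha}, and let first $\delta\to0$ and then $K\to\infty$. \end{proof}

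The step that fails for binary forms is the birationality in Lemma \ref{rigid}. From now on let $d\geq9$ be odd, and let $G=GL_2$ act on
\[ V=\operatorname{Sym}^d\Q^2\otimes{\det}^{-(d-1)/2},\]
so that the scalars act with weight one. Let $U$ be the set of stable forms with trivial stabilizer. By Lemma \ref{fano} below, $V-U$ has codimension at least $2$ and $U\to X^\circ$ is a $G$-torsor. Parts (1)--(3) of Lemma \ref{presentation} use only the compactness of $\Omega$, so they remain valid.

\begin{proof}[Proof of Theorem \ref{binary}] The geometric assertions are Lemma \ref{fano}. Let $\nu$ be the cocharacter $(\frac{d-3}2,\frac{d-1}2)$, which acts on $\xi^{d-j}\zeta^j$ with weight $j-1$. We choose the Borel subgroup so that $\nu$ is dominant. Consider the affine space of forms
\[ f=\xi^{d-1}\zeta+\sum_{j=3}^da_j\xi^{d-j}\zeta^j,\]
and let $W$ be its intersection with $U$. The forms $\xi\partial_\zeta f$, $f$ and $\zeta\partial_\xi f$ vanish to orders $0$, $1$ and $2$ in $\zeta$. Hence $\g f+V_{\geq2}(\nu)=V$. So the map from the product of $G$ and this affine space to $V$ is smooth, and the complement of $W$ has codimension at least $2$.

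Put
\[ m=2+3+\dots+(d-1)=(d-2)(d+1)/2.\]
The other weights are $-1,0,1$, so $h(\nu)=m$ as well. Fix a compact set $\Omega\subset W(\A)$ with nonempty interior. By \eqref{sieve}, there are $\gg e^{ms}$ forms $f\in W(\Q)$ with $e^{-s\nu}f\in\Omega$, for large $s$. By Lemma \ref{presentation} their images $x$ satisfy
\[ \log H(x)=ms+O(1),\qquad\mu_{\min}(T_xX)\geq2s-O(1).\]
As $\dim X=d-2$, this gives $l(x)\geq4/(d+1)-o(1)$.

Each $x$ arises from $O(1)$ of these forms. Indeed, an element of $G(\Q)$ carrying one point of $W$ to another sends one of at most $d$ linear factors to a multiple of $\zeta$. If it preserves the factor $\zeta$, then comparing the coefficients of $\xi^{d-1}\zeta$ and $\xi^{d-2}\zeta^2$ shows that it lies in $\nu(\Q^\times)$. So the forms over $x$ lie in at most $d$ orbits of $\nu(\Q^\times)$. Each orbit meets $e^{s\nu}\Omega$ in $O(1)$ points, because the action is proper.

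Taking the union over all large $s$ gives a set with properties (1)--(3). Here the forms with a marked root make up a geometrically integral cover of degree $d$, which gives thinness. Finally, our set lies in a compact set of adelic points whose forms have a root over every $\Q_p$. This compact set has Tamagawa measure zero, since for large $p$ a proportion at least $1/(2d)$ of the forms over $\mathbb F_p$ are irreducible. Testing against a nonnegative function of small integral that equals $1$ on it proves the last assertion. \end{proof}

\begin{lemma}\label{fano} For odd $d\geq9$, the variety $X=\mathbb P(\operatorname{Sym}^d\Q^2)/\!\!/SL_2$ is terminal and Fano, with class group $\Z$. Its smooth locus is $U/G$, and the complements of $U$ and of $U/G$ have codimension at least $(d-3)/2$. \end{lemma}

\begin{proof} As $d$ is odd, semistable forms are stable, and the unstable forms have codimension $(d-1)/2$. Near a stable form $f$, the variety $X$ is \'etale locally the quotient of $V/\g f$ by the finite stabilizer of $f$.

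Let $g\neq1$ fix $f$. The ratio of its eigenvalues is a root of unity $\rho$ of some order $k\geq2$, and $k\leq d$ because $f$ is not a monomial in any coordinates. The eigenvalues of $g$ on $V$ are $d+1$ consecutive powers of $\rho$, and those on $\g$ are $1,1,\rho,\rho^{-1}$. So at least $(d+1)/2-2$ of its eigenvalues on $V/\g f$ differ from $1$. This gives the codimension bounds. It also shows that there are no reflections, so the smooth locus is $U/G$. The age of $g$ on $V/\g f$ is at least
\[ \Big\lfloor\frac{d+1}k\Big\rfloor\frac{k-1}2-1>1,\]
so $X$ is terminal by the Reid-Tai criterion \cite{Reid}. The class group is $\Pic(U/G)=X^*(G)=\Z$. The class $-K_X$ corresponds to $\det V={\det}^{(d+1)/2}$, which is ample. \end{proof}

\begin{thebibliography}{99}

\bibitem{BT} V. Batyrev and Y. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. 7 (1998), 15--53.

\bibitem{BK} P. Belkale and S. Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. 166 (2006), 185--228.

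\bibitem{BDW} C. Bernert, U. Derenthal and F. Wilsch, \emph{Equidistribution and the torsor method}, arXiv:2607.14866.

\bibitem{Bhargava} M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. 162 (2005), 1031--1063.

\bibitem{Breteche} R. de la Bret\`eche, \emph{Nombre de points de hauteur born\'ee sur les surfaces de del Pezzo de degr\'e 5}, Duke Math. J. 113 (2002), 421--464.

\bibitem{BS} T. Browning and W. Sawin, \emph{Free rational points on smooth hypersurfaces}, Comment. Math. Helv. 95 (2020), 635--659.

\bibitem{Davenport} H. Davenport, \emph{On the class-number of binary cubic forms I}, J. London Math. Soc. 26 (1951), 183--192.

\bibitem{Ekedahl} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

\bibitem{FMT} J. Franke, Y. Manin and Y. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. 95 (1989), 421--435.

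\bibitem{FRS} H. Franzen, M. Reineke and S. Sabatini, \emph{Fano quiver moduli}, arXiv:2001.10556.

\bibitem{HR} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{Kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem{King} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994), 515--530.

\bibitem{peyre-duke} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. 79 (1995), 101--218.

\bibitem{peyre-freedom} E. Peyre, \emph{Libert\'e et accumulation}, Doc. Math. 22 (2017), 1615--1659.

\bibitem{peyre-allheights} E. Peyre, \emph{Beyond heights: slopes and distribution of rational points}, in Arakelov geometry and Diophantine applications, Lecture Notes in Math. 2276, Springer, 2021.

\bibitem{Poonen} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003), 353--373.

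\bibitem{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

\bibitem{Ressayre} N. Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. 180 (2010), 389--441.

\bibitem{Salberger} P. Salberger, \emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties}, Ast\'erisque 251 (1998), 91--258.

\bibitem{Sawin} W. Sawin, \emph{Freeness alone is insufficient for Manin-Peyre}, arXiv preprint, 2020.

\bibitem{Schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{Weil} A. Weil, \emph{Adeles and algebraic groups}, Progress in Mathematics 23, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
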